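# A short proof of the Boileau–Wang rigidity theorem for degree one maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau and Wang proved that if a degree one map $M\to N$ between non-homeomorphic small 3-manifolds is a homeomorphism outside an irreducible submanifold $H\subset N$, then some component of $H$ carries $\pi_1N$ and has Heegaard genus at least that of $N$. We give a short proof from Dehn's lemma and the additivity of Heegaard genus for closed manifolds. The map is never homotoped, and $H$ need not be irreducible.

## 1. Introduction

We work in the PL category. Closed 3-manifolds are connected and orientable. A *submanifold* $A$ of a closed 3-manifold $Y$ is compact and 3-dimensional, but need not be connected. We write $A^c=Y\setminus\operatorname{int}A$.

The following terminology is that of [BW].

- A closed 3-manifold is *small* if it is irreducible and every closed two-sided surface of positive genus in it is compressible.
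- The *Heegaard genus* $g(U)$ of a compact connected 3-manifold $U$ is the least number of 1-handles in a handle decomposition of $U$.
- A connected submanifold $U\subset N$ *carries* $\pi_1N$ if $\pi_1U\to\pi_1N$ is onto.
- A map $f\colon M\to N$ is a *homeomorphism outside* a submanifold $H\subset N$ if $W=f^{-1}(H)$ is a submanifold and $f$ restricts to a homeomorphism $W^c\to H^c$. In particular, $f$ maps $\partial W$ homeomorphically onto $\partial H$.

**Theorem.** *Let $M$ and $N$ be closed 3-manifolds, with $M$ small and $N$ irreducible. Let $f\colon M\to N$ be a homeomorphism outside a submanifold $H\subset N$. Then at least one of the following holds.*

1. *Some component $U$ of $H$ carries $\pi_1N$ and satisfies $g(U)\ge g(N)$.*
2. *$M$ and $N$ are homeomorphic.*

### Previous work

Boileau and Wang [BW, Theorem 1] proved this for $N$ small, $f$ of degree one and $H$ irreducible. Theirs is the only earlier proof I know. It takes two propositions and ten lemmas. From it we keep the plan of compressing $\partial W$ and carrying the disks over to $N$ by Dehn's lemma.

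Repeatedly compressing a surface to both sides is a classical technique. It occurs in Fox's reimbedding theorem [F], in the handle procedures of Brin and Thickstun [BT], and in Scharlemann and Thompson's extension of Fox's theorem to small manifolds [ST]. Nakamura [N] tracks Heegaard genus through such compressions. In a related direction, Li [L] proves $g(M)\ge g(N)$ when $f$ pinches the exterior of a knot in a homology sphere to a solid torus. None of these results is used here.

### What is new

The contribution is the proof. The removal of the irreducibility hypothesis on $H$ is a by-product.

A compression of $\partial W$ either adds a 2-handle to $W$ or cuts $W$ along a disk. A map extends trivially over a 2-handle, but it need not respect a cut. Much of [BW] is spent making the map respect each cut, and keeping $H$ irreducible so that this remains possible.

We instead form auxiliary manifolds by **attaching the 2-handles abstractly and skipping the cuts**. The original map extends to these manifolds. They differ from the compressed ones only by 1-handles, which do not affect whether a loop is null-homotopic. That is all Dehn's lemma needs. At the end, the same auxiliary manifold gives both assertions of conclusion (1).

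### Results used

Besides elementary PL topology, van Kampen's theorem and Alexander's theorem that a 2-sphere in $\mathbb R^3$ bounds a ball, we use two classical results.

**Dehn's lemma** (Papakyriakopoulos [P]; see [Hat, §3.1]). *A simple closed curve in the boundary of a 3-manifold $X$ that is null-homotopic in $X$ bounds a properly embedded disk in $X$.*

**Additivity of genus** (Haken [Hak]; see [J, Chapter II]). *For closed 3-manifolds, $g(Y\# Y')=g(Y)+g(Y')$.*

## 2. Skipping the cuts

Let $A$ be a submanifold of a closed 3-manifold $Y$. Let $C=D^2\times I\subset Y$ be a cylinder meeting $\partial A$ exactly in the annulus $a=\partial D^2\times I$. It determines a *move* from $A$ to a submanifold $A'$, of one of two types.

- *Addition:* $C\subset A^c$, and $A'=A\cup C$. Thus $A'$ is $A$ with a 2-handle attached.
- *Cut:* $C\subset A$, and $A'=\overline{A\setminus C}$. Thus $A$ is $A'$ with a 1-handle attached.

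In both cases, $\partial A'$ is obtained from $\partial A$ by replacing $a$ with the two disks $D^2\times\partial I$. We call these disks the *scars* of the move.

A *chain* is a sequence $A_0,\dots,A_n$ in which each $A_i$ comes from $A_{i-1}$ by a move whose annulus $a_i$ misses all earlier scars. Equivalently, $a_1,\dots,a_n$ are disjoint annuli in the original surface $\partial A_0$. We write $C_i$ for the cylinder of the $i$th move.

Given a chain, define an abstract 3-manifold
$$
A_i^+=A_0\ \cup\bigsqcup_{\substack{j\le i\\ \text{move } j \text{ is an addition}}} C_j ,
$$
where a separate copy of each such $C_j$ is attached to $A_0$ as a 2-handle along $a_j$. The inclusions of the pieces into $Y$ define a map $p\colon A_i^+\to Y$. This map need not be injective, because an added cylinder may pass through a region that was cut out earlier.

**Lemma 1.** *There is an embedding $e_i\colon A_i\to A_i^+$ such that:*

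- *(a) $p\circ e_i$ is the inclusion of $A_i$ in $Y$;*
- *(b) $e_i$ is the identity on $\partial A_0\setminus(a_1\cup\dots\cup a_i)$;*
- *(c) $A_i^+$ is obtained from $e_i(A_i)$ by attaching 1-handles along scars.*

*In particular, a loop in $A_i$ whose image is null-homotopic in $A_i^+$ is null-homotopic in $A_i$.*

*Proof.* Let $e_0$ be the identity, and suppose $e_{i-1}$ has been constructed. Since $C_i\cap\partial A_{i-1}=a_i$, the cylinder $C_i$ misses the scars along which the existing 1-handles are attached.

If move $i$ is a cut, then $A_i^+=A_{i-1}^+$. Let $e_i$ be the restriction of $e_{i-1}$. The cylinder $e_{i-1}(C_i)$ becomes one more 1-handle.

If move $i$ is an addition, then $A_i$ and $A_i^+$ come from $A_{i-1}$ and $A_{i-1}^+$ by attaching the same 2-handle $C_i$. By (b), it is attached along the same annulus. Extend $e_{i-1}$ by the identity on $C_i$. The 1-handles are unchanged.

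In both cases (a)–(c) persist. The last assertion follows from (c): by van Kampen's theorem, attaching 1-handles is injective on the fundamental group of each component. ∎

From now on we regard $A_i$ as a subset of $A_i^+$ by means of $e_i$. By (b), a curve in a later annulus $a_j$, $j>i$, is the same curve in $A_i^+$ whether we view it as lying in $A_0$ or in $A_i$.

## 3. Copying a chain from $M$ to $N$

The next lemma holds for arbitrary closed 3-manifolds $M$ and $N$.

**Lemma 2.** *Let $f\colon M\to N$ be a homeomorphism outside $H$. For every chain $W_0,\dots,W_n$ in $M$ with $W_0=f^{-1}(H)$, there is a chain $H_0,\dots,H_n$ in $N$ with $H_0=H$ and $H_n^c\cong W_n^c$.*

*Proof.* Let $C_i$ and $a_i\subset\partial W_0$ be the cylinders and annuli of the given chain. We construct inductively:

- a chain $H_0,\dots,H_i$ whose $j$th move has annulus $f(a_j)$ and has the same type as the $j$th move of the given chain;
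- a homeomorphism $\varphi_i\colon W_i^c\to H_i^c$ that agrees with $f$ on $a_j$ for all $j>i$.

Start with $\varphi_0=f|_{W_0^c}$, and suppose stage $i-1$ is complete. We will use the fact that a homeomorphism between the attaching annuli of two 2-handles extends to a homeomorphism of the handles. (Cone over the end disks, then over the ball.)

*Suppose move $i$ is an addition.* Then $C_i\subset W_{i-1}^c$. Add the cylinder $\varphi_{i-1}(C_i)$ to $H_{i-1}$, and let $\varphi_i$ be the restriction of $\varphi_{i-1}$.

*Suppose move $i$ is a cut.* The manifolds $W_{i-1}^+$ and $H_{i-1}^+$ are obtained from $W_0$ and $H_0$ by attaching 2-handles along annuli that correspond under $f$. So $f\colon W_0\to H_0$ extends to a map
$$
f^+\colon W_{i-1}^+\to H_{i-1}^+ .
$$
The core curve $c$ of $a_i$ bounds a disk in $C_i\subset W_{i-1}\subset W_{i-1}^+$. Applying $f^+$ shows that the simple closed curve $f(c)\subset\partial H_{i-1}$ is null-homotopic in $H_{i-1}^+$. By Lemma 1 it is null-homotopic in $H_{i-1}$. By Dehn's lemma it bounds a properly embedded disk there.

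Thicken this disk to a cylinder $C_i'\subset H_{i-1}$ meeting $\partial H_{i-1}$ in $f(a_i)$, and cut out $C_i'$ to obtain $H_i$. Then
$$
W_i^c=W_{i-1}^c\cup_{a_i}C_i,\qquad H_i^c=H_{i-1}^c\cup_{f(a_i)}C_i' .
$$
Extend $\varphi_{i-1}$ over these 2-handles to obtain $\varphi_i$. ∎

## 4. Proof of the theorem

We need two standard facts, whose proofs we include for completeness.

**Lemma 3.**

- *(a) Every submanifold $W_0$ of a small manifold $M$ begins a chain $W_0,\dots,W_n$ in which every component of $\partial W_n$ is a sphere.*
- *(b) Finitely many disjoint spheres in a closed irreducible manifold $N\not\cong S^3$ lie in the interior of a single ball.*

*Proof.* (a) Suppose $F=\partial W_i$ has a component of positive genus. That component is compressible. So there is an embedded disk $D$ whose boundary is essential in $F$ and whose interior meets $F$ transversely in finitely many circles. Choose $D$ with the fewest circles.

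No circle is inessential in $F$, since surgery on $D$ along an innermost disk of $F$ would reduce their number. If any circles remained, an innermost subdisk of $D$ would therefore be a better choice than $D$. Hence $D\cap F=\partial D$.

Slide $\partial D$ off the scars, which are disjoint disks in $F$, and thicken $D$ to obtain the next move. This lowers the sum of the squares of the genera of the components of $F$, so the process stops.

(b) Choose a ball bounded by each sphere. Two of these balls $B,B'$ have disjoint boundaries, so they are disjoint, are nested, or cover $N$. In the last case $B^c\subset B'$ is a ball by Alexander's theorem, giving $N\cong S^3$. Thus the maximal balls are disjoint. Join them by tubes into one ball and enlarge it slightly. ∎

*Proof of the Theorem.* If $H$ is empty, then $f$ is a homeomorphism. If $H$ is nonempty and $N\cong S^3$, then any component of $H$ satisfies (1). So assume $N\not\cong S^3$.

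Apply Lemma 3(a) to $W_0=f^{-1}(H)$, and copy the resulting chain by Lemma 2. We obtain a chain $H=H_0,\dots,H_n$ in $N$ such that $H_n^c$ embeds in $M$ and $\partial H_n$ consists of spheres.

By Lemma 3(b), $\partial H_n$ lies in the interior of a ball $B\subset N$. The punctured manifold $N_\circ=N\setminus\operatorname{int}B$ is connected and misses $\partial H_n$. So it lies in $H_n^c$ or in $H_n$.

*Case 1: $N_\circ\subset H_n^c$.* Then $N_\circ$ embeds in $M$. Its boundary sphere bounds a ball in $M$, because $M$ is irreducible. This ball is not $N_\circ$, because $N\not\cong S^3$. Hence $M$ is $N_\circ$ capped off with a ball, and $M\cong N$.

*Case 2: $N_\circ\subset H_n$.* By Lemma 1, $N_\circ$ lies in a component $U^+$ of $H_n^+$. By definition, $U^+$ is a component $U$ of $H$ with 2-handles attached. We show that $U$ satisfies (1).

The map $p\colon U^+\to N$ restricts to the inclusion on $N_\circ$, so it is onto on $\pi_1$. The map $\pi_1U\to\pi_1U^+$ is also onto, since only 2-handles were attached. As $p|_U$ is the inclusion of $U$ in $N$, it follows that $U$ carries $\pi_1N$.

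Glue a handlebody to each boundary component of $U^+$ to obtain a closed manifold $Z$. It is built from $U$ using only 2- and 3-handles, so $g(Z)\le g(U)$. It contains $N_\circ$, so $Z\cong N\# Z'$ for some closed $Z'$. By additivity of genus,
$$
g(N)\le g(Z)\le g(U). \qquad ∎
$$

## 5. Comparison with the original proof

Both proofs use Dehn's lemma and Haken's additivity theorem. The following further steps of [BW] are no longer needed.

| Step in [BW] | Why it disappears |
|---|---|
| Homotoping $f$ to be a homeomorphism near a compressing disk, using the sphere theorem (Lemma 3) | The map $f\colon W\to H$ is only extended over 2-handles. |
| Removing closed surfaces from the preimage of a disk, using an isomorphism on $H_2$ (Lemmas 2 and 4) | Preimages of disks are never taken. |
| Controlling genus under each cut, using the version of Haken's lemma for disks (Lemma 1) | Genus is estimated once, in a closed manifold. |
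| Removing balls and boundary spheres, and restoring irreducibility after adding a 2-handle (Lemmas 5 and 7–10) | The intermediate manifolds are arbitrary. Spheres are considered once, at the end. |
| A second pass through the argument to deal with homotopy spheres (condition $(*)$) | We never need to identify the preimage of a ball. |

No stronger theorem takes the place of these steps. In particular, the proof uses neither the Poincaré conjecture nor geometrization.

## References

[BW] M. Boileau and S. Wang, *Degree one maps between small 3-manifolds and Heegaard genus*, Algebr. Geom. Topol. **5** (2005), 1433–1450; arXiv:math/0402121.

[BT] M. G. Brin and T. L. Thickstun, *Open, irreducible 3-manifolds which are end 1-movable*, Topology **26** (1987), 211–233.

[F] R. H. Fox, *On the imbedding of polyhedra in 3-space*, Ann. of Math. **49** (1948), 462–470.

[Hak] W. Haken, *Some results on surfaces in 3-manifolds*, in Studies in Modern Topology, Math. Assoc. Amer., 1968, 39–98.

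[Hat] A. Hatcher, *Notes on Basic 3-Manifold Topology*, lecture notes, Cornell University.

[J] W. Jaco, *Lectures on Three-Manifold Topology*, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

[L] T. Li, *Heegaard genus, degree-one maps, and amalgamation of 3-manifolds*, arXiv:2007.14534.

[N] K. Nakamura, *Fox reimbedding and Bing submanifolds*, arXiv:1202.4062.

[P] C. D. Papakyriakopoulos, *On Dehn's lemma and the asphericity of knots*, Ann. of Math. **66** (1957), 1–26.

[ST] M. Scharlemann and A. Thompson, *Surfaces, submanifolds, and aligned Fox reimbedding in non-Haken 3-manifolds*, arXiv:math/0308011.
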